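# A short proof of the Relax-and-Perturb theorem for Markov game modification

Claude

*Autonomous unpublished manuscript*

## Abstract

Wu, McMahan, Chen, Chen, Zhu and Xie showed how to modify the rewards of a zero-sum Markov game, at nearly minimum cost, so that a given policy pair becomes the unique Markov perfect equilibrium and the value lies in a given range. We give a short, self-contained proof of their main theorem. It rests on one convex combination and on the fact that a nonzero polynomial has finitely many roots. The proof also gives an explicit linear optimality gap for every Lipschitz cost, where the original gave a linear gap for piecewise linear costs only. The original statement needs small corrections, which we show to be necessary.

## 1. Previous results and what is new

The main theorem of Wu et al. [9] is their Theorem 7; their Theorem 5 is the one-stage case. It makes four assertions about the Relax-and-Perturb algorithm with margins $\iota,\lambda$:

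1. The relaxed program has a solution.
2. The output is feasible with probability one.
3. For Lipschitz costs, the cost of the output tends to the optimum as $\iota,\lambda\to0$.
4. For piecewise linear costs, the optimality gap is $O(\max\{\iota,\lambda\})$.

The proof in [9] is the only one I know of. Later work treats strict equilibria [6] and pure targets with discrete rewards [4], which do not cover mixed Nash targets. Uniqueness in a single matrix game is a classical subject [1, 2, 5], but those results do not concern the algorithm or its cost.

**What is new** is a proof that removes or replaces each main component of the original.

| Proof in [9] | Proof here |
|---|---|
| Necessary and sufficient conditions for uniqueness, using LP duality and the Goldman–Tucker theorem | Only sufficiency, from one chain of inequalities |
| Evaluation of a bordered determinant | A kernel read off from one formula |
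| Singular value decomposition for the perturbation | One minor is a nonzero polynomial |
| Entrywise rescaling and clipping, depending on a near-optimal solution, for assertion 3 | One affine map, the same for all solutions |
| LP sensitivity analysis for assertion 4 | No further argument |

The proof, in Section 3, uses no result of [9] and no duality theorem. It strengthens assertion 4 to all Lipschitz costs, with an explicit constant. For completeness, Section 4 also proves the uniqueness criterion and the feasibility theorem of [9].

The general techniques are standard. Linearity of policy evaluation in the rewards is basic to inverse reinforcement learning [7] and underlies the programs in [6, 9]. Mixing with a strictly feasible point is the usual route to error bounds, as in Robinson [8]. The rank condition for games of value zero goes back to Kaplansky [5]. The algorithm and its perturbation matrix are from [9].

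## 2. The theorem

Inequalities between vectors are entrywise. Adding a scalar to an array adds it to every entry.

### The problem

Fix a finite state set $S$, a horizon $H$, an initial distribution $P_0$, and action sets of sizes $m$ and $n$. The $(i,j)$ entry of the matrix $P_h(s'|s)$ is the probability of moving from $s$ to $s'$ at time $h$ under actions $(i,j)$.

A *stage* is a pair $\sigma=(h,s)$. A *reward* $R$ assigns an $m\times n$ matrix to each stage, so $R\in\mathbb R^N$ with $N=H|S|mn$. The row player maximizes. Put
$$Q^*_h(s)=R_h(s)+\sum_{s'}P_h(s'|s)\operatorname{val}Q^*_{h+1}(s'),\qquad Q^*_{H+1}=0,$$
where $\operatorname{val}$ is the value of a matrix game. A *Markov perfect equilibrium* (MPE) is a choice of an equilibrium of $Q^*_\sigma$ at every stage. The value of the Markov game is $\sum_sP_0(s)\operatorname{val}Q^*_1(s)$.

We are given target mixed strategies $(p_\sigma,q_\sigma)$ with supports $I_\sigma,J_\sigma$, a bound $b\in(0,\infty]$, a possibly unbounded value range $[\underline v,\overline v]$, and a real-valued cost $\ell(R)$. We suppress the dependence of $\ell$ on the original reward, and drop $\sigma$ when the stage is fixed.

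Let $F$ be the set of rewards with entries in $[-b,b]$, value in $[\underline v,\overline v]$, and the target as unique MPE. The optimal cost is $C^*=\inf_F\ell$.

The cost is *$L$-Lipschitz* if $|\ell(X)-\ell(Y)|\le L\|X-Y\|_1$ for all rewards $X,Y$ with entries in $[-b,b]$. *Piecewise linear* means continuous with finitely many polyhedral affine pieces. Such a cost is Lipschitz.

### The relaxation

Evaluate the target policy under $R$. Starting from $v_{H+1}=0$, put
$$Q_h(s)=R_h(s)+\sum_{s'}P_h(s'|s)\,v_{h+1}(s'),\qquad v_\sigma=p_\sigma^\top Q_\sigma q_\sigma, \tag{1}$$
and define
$$A_\sigma(R)=Q_\sigma-v_\sigma,\qquad V(R)=\sum_sP_0(s)v_1(s).$$

At a given stage, say that a matrix $A$ *has margin* $\iota\ge0$ if
$$
\begin{aligned}
(Aq)_i&=0\quad(i\in I), &\qquad (Aq)_i&\le-\iota\quad(i\notin I),\\
(p^\top A)_j&=0\quad(j\in J), & (p^\top A)_j&\ge\iota\quad(j\notin J).
\end{aligned}
$$
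Let $K$ be the set of rewards $R$ such that
$$\text{every }A_\sigma(R)\text{ has margin }\iota,\qquad V(R)\in[\underline v,\overline v],\qquad \|R\|_\infty\le b-\lambda .$$
This is the feasible set of the relaxed program in [9]. That program lists $Q$ and $v$ as extra variables, but its equality constraints force them to be given by (1).

### The algorithm

Suppose that $|I|=|J|=k$ at a stage. Label both supports $0,\dots,k-1$, and read indices within them modulo $k$. The *extended rock-paper-scissors matrix* $E$ equals $1$ on $I\times J^c$, $-1$ on $I^c\times J$, and $0$ on $I^c\times J^c$. The block $E_{IJ}$ is zero if $k=1$. For $k\ge2$, its nonzero entries are
$$E_{i,i+1}=-\frac{c}{p_iq_{i+1}},\qquad E_{i,i+2}=\frac{c}{p_iq_{i+2}},$$
where $c>0$ is the smallest of these denominators. All entries of $E$ lie in $[-1,1]$. For numbers $\varepsilon=(\varepsilon_\sigma)$, write $\varepsilon E$ for the reward $(\varepsilon_\sigma E_\sigma)_\sigma$.

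**Relax and Perturb.** Choose $R'$ minimizing $\ell$ on $K$. Draw each $\varepsilon_\sigma$ uniformly from $[-\lambda,\lambda]$. Return $\widehat R=R'+\varepsilon E$.

**Theorem 1.** *Suppose that $|I_\sigma|=|J_\sigma|=k_\sigma$ at every stage, that $\iota,\lambda>0$, and that some real $u$ satisfies*
$$Hu\in[\underline v,\overline v],\qquad |u|+\iota+\lambda<b. \tag{2}$$
*Put $\Gamma=2b/(b-|u|)$ if $b<\infty$, and $\Gamma=1$ if $b=\infty$.*

**(a) Existence.** *$K$ is a nonempty closed polyhedron. Hence $R'$ exists if $\ell$ is lower semicontinuous and either $b<\infty$ or $\ell$ has bounded sublevel sets. It also exists if $\ell$ is piecewise linear and bounded below on $K$.*

**(b) Feasibility.** *Given $R'$, each stage has at most $k_\sigma-1$ exceptional numbers such that $\widehat R\in F$ whenever every $\varepsilon_\sigma\in[-\lambda,\lambda]$ is non-exceptional and exceeds $-\iota$. Thus $\widehat R\in F$ with probability one if $\lambda\le\iota$. The same holds for all $\iota,\lambda$ if the $\varepsilon_\sigma$ are drawn uniformly from $[0,\lambda]$.*

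**(c) Optimality and rate.** *If $\ell$ is $L$-Lipschitz, then for every draw,*
$$-LN\lambda\ \le\ \ell(\widehat R)-C^*\ \le\ LN\,\Gamma\,(\iota+\lambda).$$

The same $u$ works for all smaller margins, so (c) gives both assertions 3 and 4.

Condition (2) is the hypothesis of [9], with the misprint $-\underline v$ read as $\underline v$. Equal support sizes are implicit there, since otherwise $E$ is undefined. The conditions on $\ell$ in (a) and on the sampling in (b) are absent from [9]. Section 5 shows that assertions 1 and 2 are false without such conditions.

## 3. Proof of Theorem 1

### Step 1. The matrix $E$

For $k\ge2$ we have
$$(E_{IJ}z)_i=\frac c{p_i}\left(\frac{z_{i+2}}{q_{i+2}}-\frac{z_{i+1}}{q_{i+1}}\right),$$
so the kernel of $E_{IJ}$ is the line through $q_J$. For $j\in J$ we have $(p^\top E)_j=c/q_j-c/q_j=0$. Off the supports, $(Eq)_i=-1$ and $(p^\top E)_j=1$. Hence
$$E\text{ has margin }1\qquad\text{and}\qquad\operatorname{rank}E_{IJ}=k-1. \tag{3}$$
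For $k=1$, (3) is immediate.

### Step 2. The stages decouple

By (1), the maps $A_\sigma$ and $V$ are linear. Let $a$ be a constant. Since $p^\top Eq=0$, backward induction shows that the reward $a+\varepsilon E$ has $v_h(s)=(H-h+1)a$ and $Q_\sigma=v_\sigma+\varepsilon_\sigma E_\sigma$. Therefore
$$A_\sigma(R+a+\varepsilon E)=A_\sigma(R)+\varepsilon_\sigma E_\sigma,\qquad V(R+a+\varepsilon E)=V(R)+Ha. \tag{4}$$

The matrix $A=A_\sigma(R)$ satisfies $p^\top Aq=0$. So $(p,q)$ is an equilibrium of $Q_\sigma$ exactly when $Aq\le0$ and $p^\top A\ge0$. This says that $A$ has margin $0$, because $p^\top Aq=0$ forces equality on the supports.

If the target is an equilibrium of every $Q_\sigma$, or of every $Q^*_\sigma$, then the two recursions agree by backward induction, and $Q=Q^*$. This proves:

> $(*)$ The target is an MPE if and only if every $A_\sigma(R)$ has margin $0$. In that case the game has value $V(R)$, and the MPE is unique if and only if each $A_\sigma(R)$ has a unique equilibrium.

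### Step 3. A sufficient condition for uniqueness

**Lemma 2.** *If $A$ has a positive margin, $|I|=|J|=k$, and $\operatorname{rank}A_{IJ}\ge k-1$, then $(p,q)$ is the only equilibrium of $A$.*

*Proof.* Let $(x,y)$ be an equilibrium. Then $\max_i(Ay)_i=x^\top Ay\le x^\top Aq\le0$, so
$$0\le\sum_j(p^\top A)_j\,y_j=\sum_ip_i\,(Ay)_i\le0 .$$
The terms of each sum have one sign, so they all vanish. Thus $y$ is supported in $J$, and $A_{IJ}y_J=0$. By the rank assumption, the kernel of $A_{IJ}$ is the line through $q_J$. Hence $y=q$. The same argument for $-A^\top$ gives $x=p$. ∎

### Step 4. The three assertions

**(a)** By linearity, $K$ is a closed polyhedron. By (2), (3) and (4), it contains $u+\iota E$. In the lower semicontinuous cases, the minimum is attained by compactness. In the piecewise linear case, it is attained on each of the finitely many pieces, since an affine function bounded below on a nonempty polyhedron attains its minimum.

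**(b)** By (4), $V(\widehat R)=V(R')\in[\underline v,\overline v]$. Also $\|\widehat R\|_\infty\le(b-\lambda)+\lambda=b$.

Fix a stage and write $A=A_\sigma(R')$. By (3) and (4), $A_\sigma(\widehat R)=A+\varepsilon_\sigma E$ has margin $\iota+\varepsilon_\sigma>0$.

By (3), some minor of $E_{IJ}$ of order $k-1$ is nonzero; for $k=1$, take the empty minor $1$. It is the leading coefficient of the corresponding minor of $(A+\varepsilon_\sigma E)_{IJ}$, which is thus a polynomial of degree $k-1$ in $\varepsilon_\sigma$. Call its roots exceptional. For non-exceptional $\varepsilon_\sigma$, Lemma 2 applies. So $(*)$ gives $\widehat R\in F$.

**(c)** Take any $R\in F$. Put $t=(\iota+\lambda)/(b-|u|)\in[0,1)$, with $t=0$ if $b=\infty$, and define
$$\boxed{\,T=(1-t)R+tu+\iota E.\,}$$
Then $T\in K$, by (3), (4) and $(*)$:

- $A_\sigma(T)=(1-t)A_\sigma(R)+\iota E_\sigma$ has margin $\iota$.
- $V(T)=(1-t)V(R)+tHu$ lies in $[\underline v,\overline v]$.
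- If $b<\infty$, then $\|T\|_\infty\le(1-t)b+t|u|+\iota=b-\lambda$.

Moreover,
$$\|T-R\|_\infty\le t\|u-R\|_\infty+\iota\le(\Gamma-1)(\iota+\lambda)+\iota.$$
Since $R'$ minimizes $\ell$ on $K$ and $\|\widehat R-R'\|_\infty\le\lambda$,
$$\ell(\widehat R)\le\ell(R')+LN\lambda\le\ell(T)+LN\lambda\le\ell(R)+LN\,\Gamma(\iota+\lambda).$$
Taking the infimum over $R\in F$ gives the upper bound.

By (b), $R'$ is a limit of points of $F$. Hence $\ell(R')\ge C^*$, and so $\ell(\widehat R)\ge C^*-LN\lambda$. ∎

**Remarks.**

1. Exact minimization is unnecessary. If $R'\in K$ is within $\delta$ of $\inf_K\ell$, then (b) is unchanged and the upper bound in (c) increases by $\delta$. This covers costs whose finite infimum is not attained.
2. Randomness is unnecessary. At each stage, one of the $k$ numbers $\lambda/k,2\lambda/k,\dots,\lambda$ is non-exceptional, and rank tests find a choice to which Lemma 2 applies.

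## 4. The uniqueness criterion and the feasibility theorem

This section proves Lemma 2 and Theorems 3 and 6 of [9]. None of them was used above. The first result is essentially classical [1, 2, 5], and the start of its proof is the standard argument for strict complementarity (compare [3]).

We use Farkas' lemma in the following form. For any matrix $A$ and vector $d$, either some $y\ge0$ satisfies $Ay\le d$, or some $x\ge0$ satisfies $x^\top A\ge0$ and $x^\top d<0$.

**Proposition 3.** *Let $Q$ be a matrix, let $p,q$ be mixed strategies with supports $I,J$, and put $A=Q-p^\top Qq$. The following are equivalent.*

1. *$(p,q)$ is the unique equilibrium of $Q$.*
2. *$A$ has a positive margin, and $|I|=|J|=1+\operatorname{rank}A_{IJ}$.*
3. *$A$ has a positive margin, and $B=\begin{pmatrix}Q_{IJ}&-\mathbf 1\\ \mathbf 1^\top&0\end{pmatrix}$ is square and invertible.*

Statement 3 is the condition "SIISOW and INV" of [9].

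*Proof.* Lemma 2 gives $2\Rightarrow1$.

Assume 1. Then $A$ has margin $0$. Any nonzero $y\ge0$ with $Ay\le0$, once normalized, forms an equilibrium with $p$. It is therefore a multiple of $q$. Likewise, any $x\ge0$ with $x^\top A\ge0$ is a multiple of $p$.

Let $d$ be $0$ on $I$ and $-1$ elsewhere. Since $p^\top d=0$, the second alternative in Farkas' lemma is impossible. So a nonnegative multiple $y$ of $q$ satisfies $Ay\le d$, which gives $(Aq)_i<0$ for $i\notin I$.

Now let $z\in\ker A_{IJ}$, extended by zeros. For small $t>0$ we have $q+tz\ge0$ and $A(q+tz)\le0$, so $z$ is a multiple of $q$. Thus $\operatorname{rank}A_{IJ}=|J|-1$. The same arguments for $-A^\top$ give $(p^\top A)_j>0$ for $j\notin J$ and $\operatorname{rank}A_{IJ}=|I|-1$. This proves 2.

For $2\Leftrightarrow3$, assume a positive margin and $|I|=|J|$. The vector $(z,w)$ lies in $\ker B$ exactly when $\mathbf 1^\top z=0$ and $A_{IJ}z=w\mathbf 1$. Multiplying the last equation by $p_I^\top$ gives $w=0$. So $B$ is invertible exactly when $\ker A_{IJ}$ contains no nonzero vector with sum zero. This kernel contains $q_J$, which has sum one, so the condition says that it is one-dimensional. ∎

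**Proposition 4.** *Let $m,n\ge2$. Then $F\ne\emptyset$ if and only if $|I_\sigma|=|J_\sigma|$ at every stage and $(-Hb,Hb)\cap[\underline v,\overline v]\neq\emptyset$.*

*Proof.* If the conditions hold, then (2) holds for small margins. Apply Theorem 1(a) and (b) with $\ell=0$.

Conversely, let $R\in F$. The support sizes agree by $(*)$ and Proposition 3. The value condition is immediate if $b=\infty$, so let $b<\infty$.

If $v_H(s)=b$ for some $s$, then every column strategy is optimal in $R_H(s)$, because all its entries are at most $b$. This contradicts uniqueness, as $n\ge2$. Hence $v_H(s)<b$ for all $s$. Backward induction in (1) gives $v_h(s)<(H-h+1)b$, so $V(R)<Hb$. Symmetrically, $V(R)>-Hb$. ∎

The assumption $m,n\ge2$ is tacit in [9]. It cannot simply be dropped: the $1\times1$ game with reward $b$ has a unique equilibrium and value $b$.

## 5. Necessity of the qualifications

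All three examples have $H=|S|=1$ and $m=n=2$, with actions labelled $0,1$.

**Assertion 1 needs a condition on the cost.** Take $b=\infty$, no value constraint, and $\ell(R)=\log(1+e^{R_{00}})$. This cost is positive, convex and Lipschitz. Subtracting a positive constant from $R$ preserves $K$ and lowers the cost, so there is no minimizer. The existence argument in [9] addresses only nonemptiness.

**Assertion 2 fails for symmetric sampling for every pair $\lambda>\iota$.** Take $b=\infty$, no value constraint, $p=q=(1,0)^\top$, and $\ell(R)=\|R\|_1$. Then
$$E=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad K=\{R:\ R_{10}+\iota\le R_{00}\le R_{01}-\iota\}.$$
On $K$ we have $|R_{01}|+|R_{10}|\ge2\iota$, so the unique minimizer is $R'=\iota E$. The output is $(\iota+\varepsilon)E$. If $\varepsilon<-\iota$, the target is not even an equilibrium. This happens with probability $(\lambda-\iota)/(2\lambda)>0$.

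Thus $\lambda\le\iota$ is exactly the range in which the algorithm as printed is almost surely feasible on every instance. Sampling from $[0,\lambda]$ removes the restriction.

**The factor $\Gamma$ in (c) has the right order.** Take $b=1$ and the value range $\{u\}$, where $0<u<1$. Put $r=(1+u)/(1-u)=\Gamma-1$ and
$$p=\frac{(1,r)^\top}{1+r},\qquad q=\frac{(r,1)^\top}{1+r},\qquad\text{so that}\qquad E=\begin{pmatrix}1/r&-1\\-1/r^2&1/r\end{pmatrix}.$$
The reward $R^\circ=u+(1+u)E$ has entries in $[-1,1]$, and it lies in $F$ by Lemma 2. For $\ell(R)=\|R-R^\circ\|_1$ we therefore have $C^*=0$.

The equations $Aq=0$ and $p^\top A=0$ force $A$ to be a multiple of $E$, so $R'=u+gE$ for some $g$. The constraint $R'_{00}\le1-\lambda$ gives $g\le1+u-r\lambda$. The $(0,1)$ entry alone then shows that, for every draw,
$$\ell(\widehat R)-C^*\ge(r-1)\lambda=(\Gamma-2)\lambda.$$
For $\iota\le\lambda$ satisfying (2), Theorem 1 gives the upper bound $8\Gamma\lambda$. The two bounds agree up to a constant factor as $u\to1$.
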